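\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\diff}{\mathrm d}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\eps}{\varepsilon}
\newcommand{\II}{\mathrm{II}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
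\numberwithin{equation}{section}

\begin{document}

\title{Definite connections, minimal surfaces and the conifold by way of a single 1-form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fine and Panov \cite{FP} proved three principal results about the closed 2-form on the sphere bundle of an $\SO(3)$-connection over a four-manifold. We give short proofs of all three, working throughout with a local primitive of this form.

The first result is that negative definite connections give non-K\"ahler symplectic six-manifolds with $c_1=0$, among them examples with $b_1=b_3=0$ and with $c_2\cdot[\omega]<0$. We derive it from one structure equation.

The second is an adjunction inequality and a compactness theorem for minimal surfaces. Its curvature hypothesis, and the sharp pinching constant $2/5$, come from evaluating the same equation on a two-plane.

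The third identifies the twistor spaces of $H^4$ and $H^2_\C$ with the small resolution of the conifold. We write down both symplectomorphisms and check them by substitution. No classification theorem and no Moser flow is needed.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Symplectic Calabi--Yau manifolds from connections}

A metric connection in a rank-three bundle over a four-manifold determines a closed 2-form $\omega$ on the unit sphere bundle $Z$. This is the coupling form of Sternberg and Weinstein \cite{St,We}, which Reznikov \cite{Re} studied on twistor spaces. Fine and Panov \cite{FP} call the connection \emph{definite} when $\omega$ is symplectic. They attach a sign to such a connection and show that, in the negative case, $Z$ has $c_1=0$ and, if compact, is not K\"ahler. Their examples answer two questions of Smith--Thomas--Yau \cite{STY}.

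This is the first of the three results announced in \cite{FP}, which we take together as the main theorem of that paper. It is proved here as Theorem \ref{CY} and Corollary \ref{examples}. In a moving frame $\omega$ has a primitive $\alpha_1$, and one use of the Leibniz rule gives
$$
\omega=\diff\alpha_1=\alpha_2\wedge\alpha_3+F(z).
$$
This is Cartan's structure equation, and it replaces the computation with vector fields on the fibres in \cite[\S2.1]{FP}. For the Chern classes and the failure of Hard Lefschetz we follow the ideas of Hitchin \cite{Hi} and of \cite{FP}, in condensed form.

\subsection{Pinching and minimal surfaces}

The second result (Theorems \ref{tame} and \ref{surfaces}) concerns the Levi--Civita connection on $\Lambda^+$. Under a curvature inequality, $\omega$ tames a twistor almost complex structure. Via the correspondence of Eells--Salamon \cite{ES}, this gives a compactness theorem for minimal surfaces and an adjunction inequality, the latter extending work of Chen--Tian \cite{CT}.

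The structure equation reduces the inequality to the sign of one function on oriented two-planes,
$$
\kappa(e_1\wedge e_2)=\sec(e_1\wedge e_2)+\langle\Rm(e_3\wedge e_4),e_1\wedge e_2\rangle .
$$
Taming is then immediate, together with its converse. The $2/5$-pinching theorem, proved in \cite{FP} by a case analysis on the boundary of a cone of curvature tensors, becomes Berger's bound \cite{Be} for the second term. The use of that bound to show that $\omega$ is non-degenerate is not new: see K\c{e}dra--Tralle--Woike \cite[\S4]{KTW}, who reprove Reznikov's pinching theorem in this way.

\subsection{Two hyperbolic models of the small resolution}

The third result (Theorem \ref{conifold}) says that the twistor spaces of $H^4$ and $H^2_\C$ are symplectomorphic to $R=\mathcal O(-1)\oplus\mathcal O(-1)$. The largest simplification is here. For $H^4$, the proof in \cite{FP} classifies the $\SO(4)$-invariant symplectic forms of a certain type. For $H^2_\C$, it computes cohomogeneity-one connections, joins them by an isotopy, and estimates a Moser vector field at infinity. A later paper \cite[\S2.3]{FP2} describes the twistor space of $H^4$ as the circle reduction of $\C^{2,2}$, and indicates a second proof in that case by comparing moment polytopes.

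We borrow this description of the twistor space and use the analogous one for $H^2_\C$. Each of the three symplectic forms then has an explicit primitive on a circle bundle, and we give maps which match the primitives. For $H^4$ the map is
$$
[u,w]\longmapsto\big[\sqrt{1+|w|^2}\,u,\ \bar w\big].
$$
It amounts to the familiar presentation of $R$ as a reduction of $\C^4$ with weights $(1,1,-1,-1)$. The map for $H^2_\C$ is (\ref{Psi}), which we have not seen elsewhere.

\subsection{What is assumed}

No result of \cite{FP} or \cite{FP2} is used. Apart from textbook material, we cite two existence results for compact four-manifolds in \S\ref{hyperbolic examples}, and the theorems of Eells--Salamon and Gromov in \S\ref{lifts}. The original proofs rely on these inputs too. All manifolds are connected.

\section{The structure equation of a sphere bundle}

\subsection{The closed two-form}

Let $E\to X$ be an oriented rank-three Euclidean bundle over a four-manifold, with metric connection $\nabla$. Let $\pi\colon Z\to X$ be its unit sphere bundle and $z$ the tautological section of $\pi^*E$. Then $TZ=V\oplus H$, where $V=z^\perp$ is vertical and $H=\ker\nabla z\cong\pi^*TX$ is horizontal.

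The oriented plane bundle $V$ is a Hermitian line bundle, with a connection obtained by projecting $\nabla$. Write its curvature as $-i\omega$. Then $\omega$ is closed and
$$
[\omega]=2\pi h,\qquad\text{where } h=c_1(V).
$$
Up to the factor $2\pi$ and a sign, this is the form of \cite{FP}. The sign is immaterial, since the antipodal map of $Z$ reverses $\omega$.

Choose locally an oriented orthonormal frame $\eps_1=z,\eps_2,\eps_3$ of $\pi^*E$. For $(i,j,k)$ a cyclic permutation of $(1,2,3)$, put
$$
\alpha_i=\langle\eps_j,\nabla\eps_k\rangle,\qquad
F(\eps_i)=\langle\eps_j,\nabla^2\eps_k\rangle .
$$
The second formula expresses the curvature of $\nabla$ as a linear map $F\colon E\to\Lambda^2T^*X$. Since $\nabla z=\alpha_2\eps_3-\alpha_3\eps_2$, the forms $\alpha_2,\alpha_3$ vanish on $H$ and $\alpha_2\wedge\alpha_3$ is the area form on $V$.

\begin{proposition}
We have
\begin{equation}\label{structure}
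\omega=\diff\alpha_1=\alpha_2\wedge\alpha_3+F(z).
\end{equation}
Hence $\omega$ is symplectic if and only if $F(z)\wedge F(z)\neq0$ for all $z\in Z$.
\end{proposition}

\begin{proof}
We have $\nabla\eps_2=\alpha_3\eps_1-\alpha_1\eps_3$ and $\nabla\eps_3=\alpha_1\eps_2-\alpha_2\eps_1$. So $V$ has connection form $-i\alpha_1$, and
$$
\omega=\diff\alpha_1=\langle\nabla\eps_2\wedge\nabla\eps_3\rangle+\langle\eps_2,\nabla^2\eps_3\rangle=\alpha_2\wedge\alpha_3+F(z).
$$
It follows that $\omega^3=3\,\alpha_2\wedge\alpha_3\wedge F(z)^2$.
\end{proof}

\subsection{Definite connections and their sign}

Suppose for the moment that $X$ is oriented and Riemannian. Identify vectors with covectors and, given an oriented orthonormal frame $e_i$, write $e_{ij}=e_i\wedge e_j$. We orient $\Lambda^+$ by the orthonormal bases
\begin{equation}\label{basis}
\tfrac1{\sqrt2}(e_{12}+e_{34}),\qquad
\tfrac1{\sqrt2}(e_{13}+e_{42}),\qquad
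\tfrac1{\sqrt2}(e_{14}+e_{23}).
\end{equation}
Any non-zero $\phi\in\Lambda^+$ is a positive multiple of $e_{12}+e_{34}$ in some such frame. It determines a complex structure $J_\phi$, with $J_\phi e_1=e_2$ and $J_\phi e_3=e_4$. Since
$$
(e_1-ie_2)\wedge(e_3-ie_4)=(e_{13}+e_{42})-i(e_{14}+e_{23}),
$$
taking real parts gives an isomorphism of oriented planes
\begin{equation}\label{det}
\Lambda^2_\C(T_xX,J_\phi)\cong\Lambda^+_x/\langle\phi\rangle .
\end{equation}

\begin{definition}[\cite{FP}]
The connection $\nabla$ is \emph{definite} if $F(z)\wedge F(z)\ne0$ for all $z\in Z$. These 4-forms then orient $X$, and $F(E)$ is the bundle $\Lambda^+$ of a unique conformal structure. The connection is \emph{positive} or \emph{negative} according as $F\colon E\to\Lambda^+$ preserves or reverses orientation.
\end{definition}

\subsection{Chern classes and K\"ahler structures}

\begin{theorem}\label{CY}
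Let $\nabla$ be definite, so that $(Z,\omega)$ is symplectic.
\begin{enumerate}
\item If $\nabla$ is positive then $c_1(Z)=2h$. If $\nabla$ is negative then $c_1(Z)=0$.
\item If $X$ is closed, with Euler characteristic $\chi$ and signature $\tau$, then $h^3=2(2\chi+3\tau)$. Moreover, $c_2\cdot h=6(\chi+\tau)$ in the positive case and $c_2\cdot h=-2(\chi+3\tau)$ in the negative case.
\item If $X$ is closed and $\nabla$ is negative, then $\omega$ is not a K\"ahler form for any complex structure on $Z$.
\end{enumerate}
\end{theorem}

\begin{proof}
Give $H_z$ the complex structure $J_{F(z)}$. By (\ref{structure}), the complex structure this defines on $V\oplus H$ is compatible with $\omega$. By (\ref{det}), $\Lambda^2_\C H\cong\Lambda^+/\langle F(z)\rangle$. The map $F$ identifies $V=E/\langle z\rangle$ with this quotient, and preserves orientation exactly when $\nabla$ is positive. So $c_1(H)=\pm h$ and
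$$
c(Z)=(1+h)\big(1\pm h+\pi^*e(X)\big).
$$
This proves part 1.

Since $\pi^*E=\R\oplus V$ and $E\cong\Lambda^+$, we have $h^2=\pi^*p_1(\Lambda^+)$, where $\int_Xp_1(\Lambda^+)=2\chi+3\tau$. As $h$ has degree $2$ on the fibres, $h^3=2(2\chi+3\tau)$ and $c_2\cdot h=2\chi\pm h^3$. This is part 2.

For part 3, suppose that $\omega$ is K\"ahler. By Leray--Hirsch, $H^*(Z,\R)=H^*(X,\R)\oplus hH^*(X,\R)$. Multiplication by $h^2$ sends $H^1(Z,\R)$ into $\pi^*H^5(X,\R)=0$, so Hard Lefschetz gives $b_1(Z)=b_1(X)=0$. Then also $b_3(Z)=b_3(X)+b_1(X)=0$. Hodge theory now gives $\chi(\mathcal O_Z)=1+h^{0,2}>0$, whereas Riemann--Roch gives $\chi(\mathcal O_Z)=c_1c_2/24=0$.
\end{proof}

\section{Definite connections from metrics}

\subsection{The curvature of $\Lambda^+$}

From now on $X$ is oriented and Riemannian, and $E=\Lambda^+$ with the Levi--Civita connection. Thus $Z$ is the twistor space. Take $\eps_1,\eps_2,\eps_3$ to be the basis (\ref{basis}) and put $\theta_{ij}=\langle e_i,\nabla e_j\rangle$. Differentiating (\ref{basis}) gives
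\begin{equation}\label{forms}
\alpha_1=\theta_{12}+\theta_{34},\qquad
\alpha_2=\theta_{13}+\theta_{42},\qquad
\alpha_3=\theta_{14}+\theta_{23}.
\end{equation}
The same calculation with $\nabla^2$ in place of $\nabla$ gives $F(\eps_1)=\Rm(e_{12}+e_{34})$, where the curvature operator $\Rm$ is the identity on the unit sphere. On $\Lambda^+\oplus\Lambda^-$, write
$$
\Rm=\begin{pmatrix}A&B^*\\B&C\end{pmatrix},\qquad
A=W^++\frac s{12},\quad B=\Ric_0,\quad \tr A=\tr C=\frac s4 .
$$
Then $F=\sqrt2\,(A\oplus B)$.

\begin{proposition}\label{D}
The connection on $\Lambda^+$ is definite if and only if $\mathcal D=A^2-B^*B$ is definite. If $\mathcal D>0$, it induces the given orientation and has the sign of $\det A$. If $\mathcal D<0$, it induces the opposite orientation and has the sign of $\det B$.
\end{proposition}

\begin{proof}
We have $F(u)^2=2(|Au|^2-|Bu|^2)\,\mathrm{dvol}$. To find the sign, scale $B$ down to zero if $\mathcal D>0$, and $A$ if $\mathcal D<0$. The map $F$ stays definite, so its sign does not change.
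\end{proof}

\subsection{Hyperbolic examples}\label{hyperbolic examples}

\begin{corollary}\label{examples}
There are closed non-K\"ahler symplectic six-manifolds with $c_1=0$ and $c_2\cdot[\omega]<0$. There are also ones with $c_1=0$ and $b_1=b_3=0$.
\end{corollary}

\begin{proof}
Hyperbolic metrics, and complex-hyperbolic metrics with the non-complex orientation, are Einstein with $W^+=0$ and $s<0$. So $B=0$ and $A<0$, and the connection on $\Lambda^+$ is negative definite.

Closed oriented hyperbolic four-manifolds exist (see, e.g., \cite{Da}). They have $\tau=0$ and $\chi>0$, so $c_2\cdot h=-2\chi<0$.

Mumford \cite{Mu} constructed a surface with ample canonical bundle, $c_1^2=3c_2=9$ and $b_1=0$. By Yau's theorem \cite{Ya}, a surface with ample canonical bundle and $c_1^2=3c_2$ is complex-hyperbolic. Its twistor space has $b_1=b_3=0$ by Leray--Hirsch.
\end{proof}

\subsection{Pinched metrics}

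We identify an oriented two-plane with its unit bivector $\sigma$, and define
$$
\kappa(\sigma)=\langle\Rm(\sigma+*\sigma),\sigma\rangle .
$$
These bivectors are exactly the $\sigma=(u+v)/\sqrt2$ with $u\in\Lambda^+$ and $v\in\Lambda^-$ of unit length. Writing $a(u)=\langle Au,u\rangle$ and $c(v)=\langle Cv,v\rangle$, we have
\begin{equation}\label{kappa}
\kappa(\sigma)=a(u)+\langle Bu,v\rangle,\qquad
\sec(\sigma)=\tfrac12\big(a(u)+c(v)\big)+\langle Bu,v\rangle .
\end{equation}
Varying $v$, we see that $\kappa$ is nowhere zero if and only if
\begin{equation}\label{inequality}
|\langle Au,u\rangle|>|Bu|\quad\text{for all unit }u\in\Lambda^+ .
\end{equation}
This is the taming inequality of \cite{FP}. When it holds, $\mathcal D>0$ and $A$ is definite. So the connection is definite, and it has the same sign as $\det A$ and as $\kappa$.

\begin{theorem}\label{pinching}
Suppose that the sectional curvatures of $X$ all have one sign and that $\min|\sec|>\frac25\max|\sec|$ at each point. Then, in either orientation, (\ref{inequality}) holds and the connection on $\Lambda^+$ is definite with the sign of the curvature. No smaller constant guarantees definiteness.
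\end{theorem}

\begin{proof}
Replacing $\Rm$ by $-\Rm$ if necessary, let the sectional curvatures at a point fill $[m,M]$ with $m>0$. Write $\osc$ for maximum minus minimum. Averaging (\ref{kappa}) over $\pm v$ shows that $\frac12(a+c)$ takes values in $[m,M]$, so $\osc a+\osc c\le2(M-m)$. The mean of $a$ over any orthonormal basis is $s/12$, so $|a-s/12|\le\frac23\osc a$. The same holds for $c$. Therefore
$$
|\kappa-\sec|=\tfrac12|a-c|\le\tfrac23(M-m),
$$
which is Berger's inequality. It gives $\kappa\ge\frac13(5m-2M)>0$.

For sharpness, take a metric whose curvature at one point is plus or minus the operator with $A=\diag(\frac32,\frac32,0)$, $B=0$ and $C=1$. There $|\sec|$ fills $[\frac12,\frac54]$ and $F$ has a kernel.
\end{proof}

\section{Tamed twistor spaces and minimal surfaces}

\subsection{The taming condition}

Let $J_\pm$ act as $J_z$ on $H_z$ and as $\pm i$ on $V$. Then $J_+$ is the almost complex structure of Atiyah--Hitchin--Singer \cite{AHS} and $J_-$ is that of Eells--Salamon \cite{ES}. The form $\pm\omega$ is the one which is positive on the fibres oriented by $J_\pm$.

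\begin{theorem}\label{tame}
The form $\pm\omega$ tames $J_\pm$ if and only if $\pm\kappa>0$; that is, if and only if (\ref{inequality}) holds and $\pm\det A>0$.
\end{theorem}

\begin{proof}
Let $\xi=\xi_V+\xi_H\in T_zZ$. Choose the frame so that $z=(e_{12}+e_{34})/\sqrt2$ and $\xi_H=|\xi_H|e_1$. Then $F(z)(e_1,e_2)=\kappa(e_{12})$, so (\ref{structure}) gives
$$
\omega(\xi,J_\pm\xi)=\pm|\xi_V|^2+\kappa(e_{12})\,|\xi_H|^2 .
$$
Every oriented two-plane occurs as $e_{12}$ for some $z$ and $\xi$.
\end{proof}

\subsection{Twistor lifts}\label{lifts}

Let $f\colon\Sigma\to X$ be a branched immersion of a closed oriented surface. Its tangent planes extend continuously over the branch points, giving a splitting $f^*TX=T_f\oplus N_f$ into oriented plane bundles. The \emph{twistor lift} $\tilde f\colon\Sigma\to Z$ is $(e_{12}+e_{34})/\sqrt2$, where $e_1,e_2$ and $e_3,e_4$ are oriented orthonormal bases of $T_f$ and $N_f$. The \emph{twistor degree} is
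$$
d(f)=\int_\Sigma c_1(T_f)+c_1(N_f).
$$
For an embedding, $d(f)=\chi(\Sigma)+\Sigma\cdot\Sigma$. Let $\II$ be the second fundamental form, and $\II^{0,2}$ its component which is antilinear in both arguments. We use two published theorems.

\begin{theorem}[Eells--Salamon \cite{ES}]
The twistor lift is a bijection from branched minimal immersions to non-vertical $J_-$-holomorphic curves. It is also a bijection from branched immersions with $\II^{0,2}=0$ to non-vertical $J_+$-holomorphic curves.
\end{theorem}

Away from the branch points this can be read off from (\ref{forms}), which also checks our signs. With $e=e_1-ie_2$ and $n=e_3-ie_4$, and the metric extended bilinearly,
$$
\tilde f^*(\alpha_2-i\alpha_3)=-\langle\nabla e,n\rangle=-\langle\II(\cdot,e),n\rangle .
$$
The lift is $J_-$-holomorphic when this form kills $\bar e$, which means $\tr\II=0$. It is $J_+$-holomorphic when the form kills $e$, which means $\II^{0,2}=0$.

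\begin{theorem}[Gromov \cite{Gr}; see also \cite{Hu}]
Let $J$ be tamed by a symplectic form on a closed manifold $Z$, and let $\Sigma$ be a closed surface. Any sequence of $J$-holomorphic maps $(\Sigma,j_n)\to Z$ of bounded symplectic area has a subsequence converging to a cusp curve.
\end{theorem}

\subsection{Adjunction and compactness}

\begin{theorem}\label{surfaces}
Suppose that (\ref{inequality}) holds, and fix a closed oriented surface $\Sigma$. Let $\mathcal M$ be the set of branched immersions $\Sigma\to X$ which are minimal, if $\det A<0$, or have $\II^{0,2}=0$, if $\det A>0$.
\begin{enumerate}
\item For $f\in\mathcal M$, the degree $d(f)$ is non-zero and has the sign of $\det A$. In particular, if $\det A<0$, an embedded minimal surface has $\chi(\Sigma)+\Sigma\cdot\Sigma<0$.
\item If $X$ is closed, any sequence in $\mathcal M$ of fixed twistor degree has a subsequence whose lifts converge to a cusp curve.
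\end{enumerate}
\end{theorem}

\begin{proof}
The bundles $T_f$ and $N_f$ are complex lines for $J_{\tilde f}$. So (\ref{det}) gives $T_f\otimes_\C N_f\cong\tilde f^*V$, and hence
$$
\int_\Sigma\tilde f^*\omega=2\pi\,d(f).
$$
Let $\pm$ be the sign of $\det A$. The lift is a non-constant $J_\pm$-holomorphic curve, and $\pm\omega$ tames $J_\pm$. Its symplectic area $\pm2\pi d(f)$ is therefore positive. If $d(f)$ is fixed then so is the area, and Gromov's theorem applies.
\end{proof}

\section{Explicit symplectomorphisms with the small resolution}

\subsection{A primitive on the small resolution}

Hermitian forms in this section may be indefinite, and are antilinear in the first argument. For a map $s$ into a Hermitian vector space, put
$$
\lambda(s)=\im\langle s,\diff s\rangle .
$$
If $t$ is a complex-valued function, then
\begin{equation}\label{rules}
\lambda(ts)=|t|^2\lambda(s)+\langle s,s\rangle\lambda(t),\qquad
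\lambda(\bar t)=-\lambda(t).
\end{equation}
In particular, $\lambda(t)=0$ when $t$ is real. For $u\in\C^2$ we write $u^\perp=(-\bar u_2,\bar u_1)$. This is orthogonal to $u$ and has $\lambda(u^\perp)=-\lambda(u)$.

The total space of $\mathcal O(-1)\oplus\mathcal O(-1)\to\CP^1$ is
$$
R=(S^3\times\C^2)/\U(1),\qquad (u,w)\sim(e^{i\vartheta}u,e^{-i\vartheta}w).
$$
The bundle projection is $q[u,w]=[u]$, and $p[u,w]=(w_1u,w_2u)\in\C^4$ is the small resolution of the conifold. We give $R$ the K\"ahler form $\omega_R=q^*\omega_{\mathrm{FS}}+p^*\omega_{\C^4}$, with both terms normalised as $2\,\diff\lambda$, so that $\CP^1$ has area $4\pi$. Any other normalisation differs from this by a dilation of $w$ and an overall constant. By (\ref{rules}), the pull-back of $\omega_R$ to $S^3\times\C^2$ is $2\,\diff\beta$, where
\begin{equation}\label{beta}
\beta=\lambda(u)+\lambda(w_1u)+\lambda(w_2u)=(1+|w|^2)\lambda(u)+\lambda(w).
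\end{equation}
The linear action of $\SU(2)\times\SU(2)$ on $(u,w)$ gives the standard action of $\SO(4)$ on $R$.

\begin{theorem}\label{conifold}
The twistor space of $H^4$ is $\SO(4)$-equivariantly symplectomorphic to $(R,\omega_R)$. Hence the action of $\SO(4)$ on $R$ extends to a symplectic action of all orientation-preserving isometries of $H^4$. The twistor space of $H^2_\C$, with the non-complex orientation, is also symplectomorphic to $(R,\omega_R)$.
\end{theorem}

\subsection{Primitives on the twistor spaces}

We view $H^2_\C$ as the space of positive-definite complex two-planes in $\C^{2,1}$. We view $H^4$ as the space of positive quaternionic lines in $\HH^{1,1}=\C^{2,2}=\C^2\oplus\C^2$, where right multiplication by $j$ is $u\mapsto u^\perp$ on each summand. In both cases the tautological bundle $S\to X$ is Hermitian of complex rank two, with the connection given by orthogonal projection.

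\begin{lemma}\label{model}
In both cases $Z=\mathbb P(S)$. If $s_1,s_2$ is a unitary frame of $S$, with $[s_1]$ the point of $Z$, then
$$
\omega=\diff\big(\lambda(s_1)-\lambda(s_2)\big).
$$
\end{lemma}

\begin{proof}
We have $TX=\Hom(S,S^\perp)$, taken over $\C$ or $\HH$ respectively. The projected connections on $S$ and $S^\perp$ induce the canonical connection of the symmetric space, which is its Levi--Civita connection \cite[Ch.~XI]{KN}. Precomposition therefore embeds $\su(S)$ as a parallel subbundle of $\so(TX)$. It acts on each tangent space as $\su(2)$ acts on $\C^2$, so it is $\Lambda^+$ for one of the two orientations. For $H^2_\C$ it commutes with the complex structure, so this is the non-complex orientation. For $H^4$ the two orientations are exchanged by an isometry.

Passing to eigenlines identifies the unit sphere in $\su(S)$ with $\mathbb P(S)$. It identifies $V$, with its connection, with the off-diagonal part $\Hom(\C s_1,\C s_2)$. The line $\C s_k$ has connection form $\langle s_k,\diff s_k\rangle=i\lambda(s_k)$. So $V$ has connection form $-i(\lambda(s_1)-\lambda(s_2))$.
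\end{proof}

By (\ref{beta}) and Lemma \ref{model}, our task is to find unitary frames, depending on $(u,w)$, for which
\begin{equation}\label{goal}
\lambda(s_1)-\lambda(s_2)=2\beta .
\end{equation}

\subsection{The real hyperbolic case}

A positive complex line $\C s\subset\C^{2,2}$ lies in exactly one positive quaternionic line, namely $\C s\oplus\C sj$. So $Z=\{s:\langle s,s\rangle=1\}/\U(1)$. We take $s_1=s$ and $s_2=sj$, so that $\lambda(s_2)=-\lambda(s)$. Now set
$$
s=\big(\sqrt{1+|w|^2}\,u,\ \bar w\big).
$$
This is a $\U(1)$-equivariant diffeomorphism from $S^3\times\C^2$ to $\{\langle s,s\rangle=1\}$, with inverse $(s',s'')\mapsto(s'/|s'|,\overline{s''})$. Moreover,
$$
\lambda(s)=(1+|w|^2)\lambda(u)-\lambda(\bar w)=\beta .
$$
So (\ref{goal}) holds, and the map descends to a symplectomorphism $R\to Z$. It carries the action of $\SU(2)\times\SU(2)$ to that of $\Sp(1)\times\Sp(1)$, the stabiliser of the point $\C^2\oplus0$ of $H^4$. This proves the first two assertions of Theorem \ref{conifold}.

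\subsection{The complex hyperbolic case}

Write $r_k=|w_k|^2$ and $\rho=1+r_1+r_2$, and put
$$
f=\sqrt{1+2r_1}\,u,\quad g=\sqrt{1+2r_2}\,u^\perp,\quad
b=\frac{w_1w_2}{\sqrt\rho},\quad c=\sqrt{\frac{(1+r_1)(1+r_2)}{\rho}}.
$$
These satisfy
$$
\langle f,g\rangle=0,\qquad |f|^2+|g|^2=2\rho,\qquad c^2-|b|^2=1 .
$$
Define two vectors in $\C^{2,1}=\C^2\oplus\C$ by
\begin{equation}\label{Psi}
s_1=\big(cf+\bar bg,\ \sqrt{2+2r_2}\;\bar w_1\big),\qquad
s_2=\big(bf+cg,\ \sqrt{2+2r_1}\;w_2\big).
\end{equation}

\emph{The frame is unitary.} Using $c^2=1+|b|^2$ and $\rho|b|^2=r_1r_2$, we find
\begin{align*}
\langle s_1,s_1\rangle&=|f|^2+2\rho|b|^2-2r_1(1+r_2)=1,\\
\langle s_2,s_2\rangle&=|g|^2+2\rho|b|^2-2r_2(1+r_1)=1,\\
\langle s_1,s_2\rangle&=2\rho\,bc-2w_1w_2\sqrt{(1+r_1)(1+r_2)}=0 .
\end{align*}
The circle action multiplies $s_1$ by $e^{i\vartheta}$ and $s_2$ by $e^{-i\vartheta}$. So the line $\C s_1$ in the plane $\C s_1\oplus\C s_2$ defines a smooth map $\Psi\colon R\to Z$.

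\emph{The primitives agree.} Expand $\lambda(cf+\bar bg)$ and $\lambda(bf+cg)$. In each, the terms involving both $f$ and $g$ add up to $\im\big(c\bar b\langle f,\diff g\rangle+cb\langle g,\diff f\rangle\big)$, so they cancel in the difference. By (\ref{rules}), what remains is
\begin{align*}
\lambda(cf+\bar bg)-\lambda(bf+cg)
&=(c^2-|b|^2)\big(\lambda(f)-\lambda(g)\big)-(|f|^2+|g|^2)\lambda(b)\\
&=2\rho\,\lambda(u)-2r_2\lambda(w_1)-2r_1\lambda(w_2).
\end{align*}
The Hermitian form is negative on the last coordinate, so the last coordinates contribute $(2+2r_2)\lambda(w_1)+(2+2r_1)\lambda(w_2)$ to $\lambda(s_1)-\lambda(s_2)$. The total is $2\rho\lambda(u)+2\lambda(w)=2\beta$. So (\ref{goal}) holds and $\Psi^*\omega=\omega_R$.

\emph{The map is a diffeomorphism.} Since $\omega_R$ is non-degenerate, $\Psi$ is a local diffeomorphism. The sum of the squared moduli of the last coordinates of $s_1$ and $s_2$ is a continuous function on $Z$, and its pull-back by $\Psi$ is at least $2|w|^2$. So $\Psi$ is proper, and hence a covering map. As $Z$ is a two-sphere bundle over a ball, it is simply connected, and $\Psi$ is a diffeomorphism. This completes the proof of Theorem \ref{conifold}. \qed

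\section{Concluding remarks}

The proof of Theorem \ref{conifold} gives slightly more than its statement. Both symplectomorphisms are real-analytic, and (\ref{goal}) shows that they identify the vertical line bundles of the two twistor spaces together with their connections. Likewise, Theorem \ref{tame} shows that (\ref{inequality}) is necessary for taming as well as sufficient.

The article \cite{FP} contains further material on which its three main results do not depend, such as the Gromov--Thurston examples and the topology of manifolds with $\mathcal D>0$ and $A>0$. We have not treated these. Nor do we reprove its uniqueness statement for $\SO(4)$-invariant forms, which served there as a step towards Theorem \ref{conifold} and is not needed here.

\end{document}
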